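\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{A short proof of the Matsushima theorem for polarised smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
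We give a short proof of the theorem of Abban, Cascini and Cheltsov that a smooth Fano threefold which is K-polystable for some ample polarisation has a reductive automorphism group. We use an additive subgroup of the unipotent radical to degenerate the threefold to a scheme with an $\SL_2$-action, which removes all numerical dependence on the polarisation. The argument also applies, in every dimension, to smooth rational projective varieties with a torus action of complexity at most one.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth projective variety with $H^1(X,\cO_X)=0$, polarised by an ample $\mathbb{Q}$-divisor~$L$. By Matsushima's theorem \cite{Mat}, as extended by Lichnerowicz, the group $\Aut^0(X)$ is reductive whenever $c_1(L)$ contains a K\"ahler metric of constant scalar curvature. The Yau--Tian--Donaldson conjecture suggests that K-polystability of $(X,L)$ should have the same consequence. For $L=-K_X$, an algebraic proof was found by Alper, Blum, Halpern-Leistner and Xu \cite{ABHLX}. For other polarisations, the recent solution of the uniform version of the conjecture \cite{Trusiani} does not settle the question, since it assumes uniform stability; see \cite{TianZhang} for a discussion of the difference. Codogni and Dervan \cite{CD} proposed the Loewy filtration as a general way to destabilise varieties with non-reductive automorphism groups, but Ito \cite{Ito} showed that it can fail to do so.

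The purpose of this note is to give a short proof of the following result.

\begin{maintheorem*}[Abban--Cascini--Cheltsov \cite{ACC}]
Suppose that a smooth Fano threefold $X$ is K-polystable with respect to some ample $\mathbb{Q}$-divisor $L$. Then the group $\Aut(X)$ is reductive.
\end{maintheorem*}

We use the numbering and the descriptions of smooth Fano threefolds from \cite{MM,IP}. According to \cite{CPS}, if $\Aut(X)$ is not reductive, then $X$ belongs to Family \textnumero 1.10 or to one of the 25 families in Table~\ref{table:Fanos}. In Family \textnumero 1.10 the Picard rank is one, so $L$ is proportional to $-K_X$. As in \cite{ACC}, this case is left to the anticanonical theorem: a K-polystable Fano variety $(X,-K_X)$ has a reductive automorphism group \cite[Theorem~1.3]{ABHLX}.

In \cite{ACC}, Families \textnumero 2.21 and \textnumero 3.13 are treated by explicit degenerations. In each of the other 23 families, a Futaki invariant or $\beta$-invariants are calculated as functions on the ample cone, with the help of computer algebra, and their signs are analysed. This shows that these threefolds are even K-unstable. The Main Theorem does not need that stronger conclusion, and we do not recover it. Instead, we rely on a single test configuration whose Donaldson--Futaki invariant is non-positive by symmetry. We never have to describe an ample cone, a Zariski decomposition or a volume function.

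\subsection*{Structure of the proof}

The proof consists of a general criterion and two ways to verify it.

\medskip
\noindent
\textbf{(1) An $\SL_2$-equivariant degeneration.}
Let $U\simeq\mathbb{G}_a$ be a subgroup of the unipotent radical of $\Aut^0(X)$. If we also regard $U$ as a subgroup of $\SL_2$, we obtain a family $\SL_2\times^UX$ with fibre $X$ over $\SL_2/U=\A^2\setminus\{0\}$. When its algebra of sections is finitely generated, this family extends over the origin. The new fibre carries an action of $\SL_2$, so the total weights of the diagonal torus vanish on it. In Section~\ref{section:degeneration}, we restrict the family to a line through the origin and deduce that $(X,L)$ is not K-polystable.

\medskip
\noindent
\textbf{(2) Finite generation via torus actions.}
If a two-dimensional torus acts faithfully on the threefold, finite generation follows from a theorem of Knop \cite{Knop}. This settles 20 families at once in Section~\ref{section:torus}, and gives a result in every dimension (Theorem~\ref{theorem:torus}).

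\medskip
\noindent
\textbf{(3) Finite generation via Fano fibrations.}
In the five other families, we realise $X$ as a fibre of an $\SL_2$-equivariant fibration over $\PP^1$ or $\A^2$, to whose total space the finite generation theorem of \cite{BCHM} applies. This is done in Section~\ref{section:fibrations}.

\medskip

Extending a family over a punctured surface by means of finite generation is the idea behind S-completeness \cite{AHLH} and its use in \cite{ABHLX}. The introduction of \cite{ABHLX} points out that this strategy might apply to other polarisations, finite generation being the obstacle. Passing from $X$ to $\SL_2\times^UX$ is a classical device of non-reductive invariant theory \cite{Grosshans,DK}; see \cite{DHK} for a closely related algebra. For Families \textnumero 2.21 and \textnumero 3.13, our construction reproduces the degenerations in \cite[\S\S2.1--2.2]{ACC}, where the vanishing of the Futaki invariant on a $\PGL_2$-symmetric fibre is already exploited. What we add is that this mechanism works for all 25 families once singular central fibres are allowed.

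\begin{table}[ht]
\caption{The families of Picard rank at least two to be considered}
\label{table:Fanos}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|p{5.8cm}|p{8.2cm}|c|}
\hline
\textbf{Families} & \textbf{Description} & \textbf{Section}\\
\hline\hline
2.33, 2.35, 2.36, 3.26, 3.28, 3.29, 3.30, 3.31, 4.9, 4.10, 4.11, 4.12 & toric threefolds & \S\,\ref{section:torus}\\
\hline
2.30, 2.31, 3.18, 3.21, 3.22, 3.23, 3.24, 4.8 & rational threefolds with a faithful action of a two-dimensional torus & \S\,\ref{section:torus}\\
\hline
2.26 & the quintic del Pezzo threefold $V_5$ blown up in a line & \S\,\ref{subsection:2-26}\\
\hline
3.16 & $\PP^3$ blown up in a twisted cubic, and then in the fibre over a point of this cubic & \S\,\ref{subsection:2-26}\\
\hline
2.28 & $\PP^3$ blown up in a smooth plane cubic & \S\,\ref{subsection:2-28}\\
\hline
2.21 & a smooth quadric blown up in a rational normal quartic & \S\,\ref{subsection:2-21}\\
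\hline
3.13 & the flag threefold in $\PP^2\times\PP^2$ blown up in a curve that both projections embed as a conic & \S\,\ref{subsection:3-13}\\
\hline
\end{tabular}
\end{table}

We work over the field of complex numbers.

\section{Equivariant degenerations and the Futaki invariant}
\label{section:degeneration}

In this section, $X$ is a smooth projective variety of dimension $n$ with $H^1(X,\cO_X)=0$, so that $\Aut^0(X)$ is a linear algebraic group. Passing to a multiple of $L$ does not affect K-polystability. Hence we assume from now on that $L$ is an ample line bundle linearised for $\Aut^0(X)$.

A \emph{test configuration} for $(X,L)$ is a normal variety with a $\C^*$-action, an equivariant flat projective morphism to $\A^1$, and a linearised relatively ample line bundle $\cL$, whose fibre over $1$ is $(X,L^r)$ for some $r>0$. The action on $\A^1$ is the standard one, so the coordinate function $t$ has weight $-1$. For $k\gg0$, write the dimension and the total weight of the space of sections of $\cL^k$ on the central fibre as
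$$
h(k)=a_0k^n+a_1k^{n-1}+\cdots,\qquad w(k)=b_0k^{n+1}+b_1k^n+\cdots.
$$
The \emph{Donaldson--Futaki invariant} is $\mathrm{DF}=(b_0a_1-b_1a_0)/a_0$. If $(X,L)$ is K-polystable, then $\mathrm{DF}\geqslant0$ for every test configuration, and $\mathrm{DF}=0$ only if the central fibre is isomorphic to $X$. This is the only property of K-polystability that we use.

Let $G=\SL_2(\C)$ act on $\A^2$ in the standard way, and set $e=(1,0)$. Denote by $U\simeq\mathbb{G}_a$ the stabiliser of $e$, and by $B$ the stabiliser of the line $\C e$. Thus $G/U=\A^2\setminus\{0\}$, $G/B=\PP^1$, and $B$ is generated by $U$ and the matrices $\lambda(s)=\mathrm{diag}(s,s^{-1})$.

\begin{definition}
An action of $U$ on $X$ is \emph{radical} if it is given by a non-trivial homomorphism from $U$ to the unipotent radical of $\Aut^0(X)$.
\end{definition}

Given an action of $U$ on $X$, let $X^\circ=G\times^UX$ be the associated $G$-equivariant bundle over $\A^2\setminus\{0\}$, whose fibre over $e$ is $X$. It carries the line bundle $L^\circ=G\times^UL$. Set
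$$
\cR(X,L)=\bigoplus_{k\geqslant0}H^0\big(X^\circ,(L^\circ)^k\big).
$$

\begin{proposition}
\label{proposition:main}
Suppose that $X$ has a radical $U$-action for which the algebra $\cR(X,L)$ is finitely generated. Then $(X,L)$ is not K-polystable.
\end{proposition}

\begin{proof}
\emph{Step 1: a family over $\A^2$} (cf. \cite[\S2.3]{ABHLX}).
The degree $0$ part of $\cR(X,L)$ is $\C[\A^2]$. The degree $k$ part is the module of sections of the vector bundle $G\times^UH^0(X,L^k)$ on $\A^2\setminus\{0\}$. It is a finitely generated reflexive $\C[\A^2]$-module, so it is locally free \cite[Corollary~1.4]{Hartshorne}. Hence
$$
\cX=\operatorname{Proj}\cR(X,L)\longrightarrow\A^2
$$
is a flat projective $G$-equivariant morphism extending $X^\circ\to\A^2\setminus\{0\}$. For sufficiently divisible $r$, the sheaf $\cL=\cO_{\cX}(r)$ is a $G$-linearised relatively ample line bundle extending $(L^\circ)^r$. The group $G$ acts on the fibre $\cX_0$ over the origin. Since $G$ has no non-trivial characters, the total weight of $\lambda$ on $H^0(\cX_0,\cL^k)$ is zero for every $k$.

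\smallskip
\emph{Step 2: a test configuration.}
Let $\cX'$ be the restriction of $\cX$ to the line $\A^1=\C e$. The group $B$ acts on it: $U$ preserves every fibre, and $\lambda$ covers the standard action on $\A^1$. The scheme $\cX'$ is integral, since it is flat over $\A^1$ and isomorphic to $X\times\C^*$ over $\C^*$. Let $\nu\colon\cY\to\cX'$ be the normalisation. Then $B$ acts on $\cY$, and $(\cY,\nu^*\cL)$ is a test configuration for $(X,L)$.

We recall the effect of normalisation on weights (cf. \cite[\S3]{BHJ}). The sheaf $\mathcal{Q}=\nu_*\cO_{\cY}/\cO_{\cX'}$ is supported in $\cX_0$. For $k\gg0$, the inclusion
$$
H^0(\cX',\cL^k)\subset H^0(\cY,\nu^*\cL^k)
$$
of graded free $\C[t]$-modules has colength $d(k)=h^0(\mathcal{Q}\otimes\cL^k)$. So its determinant in homogeneous bases is a non-zero constant times $t^{d(k)}$. Modulo $t$, the two modules become the spaces of sections on $\cX_0$ and $\cY_0$. As $t$ has weight $-1$, Step~1 shows that the total weight for $\cY$ is $w(k)=d(k)$. Now $d(k)=ck^n+O(k^{n-1})$, where $c\geqslant0$, and $c=0$ only if $\dim\operatorname{Supp}\mathcal{Q}<n$. Therefore $b_0=0$, $b_1=c$ and
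$$
\mathrm{DF}(\cY,\nu^*\cL)=-c\leqslant0.
$$

Suppose that $(X,L)$ is K-polystable. Then $c=0$ and $\cY_0\simeq X$. The finite surjective morphism $\cY_0\to\cX_0$ is an isomorphism away from $\operatorname{Supp}\mathcal{Q}$, so it is the normalisation of $(\cX_0)_{\mathrm{red}}$. Thus the $G$-action on $\cX_0$ lifts to $\cY_0$, and it extends the $B$-action on $\cY_0$.

\smallskip
\emph{Step 3: a contradiction.}
All fibres of $\cY\to\A^1$ are now isomorphic to $X$. By Grauert's theorem, the Lie algebras $\mathfrak{g}_t=H^0(\cY_t,T_{\cY_t})$ are the fibres of a $B$-equivariant vector bundle on $\A^1$. The vector field generating the $U$-action is a non-zero section $\xi$ of this bundle.

Since the action on $X$ is radical, $\xi_1$ lies in a nilpotent ideal of $\mathfrak{g}_1$, and hence in the kernel of its Killing form. Applying $\lambda$, we see that $\xi_t$ is in the kernel of the Killing form of $\mathfrak{g}_t$ for all $t\ne0$. By continuity, this also holds for $t=0$. So the trace form of the representation of $\mathfrak{sl}_2$ on $\mathfrak{g}_0$ is degenerate. This is possible only for a trivial representation. In particular, $\lambda$ acts trivially on $\mathfrak{g}_0$.

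On the other hand, write $\xi=t^m\eta$, where $m\geqslant0$ and $\eta$ is a section with $\eta_0\ne0$. Under $\lambda$, the section $\xi$ has weight $2$, because $\operatorname{Lie}(U)$ does, and $t$ has weight $-1$. Hence $\eta_0\in\mathfrak{g}_0$ has weight $m+2>0$, which is a contradiction.
\end{proof}

\section{Finite generation via torus actions}
\label{section:torus}

For most families, the hypothesis of Proposition~\ref{proposition:main} comes from the following result in invariant theory.

\begin{theorem}[\cite{Knop}]
\label{theorem:Knop}
Let a connected reductive group act on a normal unirational variety $Z$. If a Borel subgroup has an orbit of codimension at most one, then the algebra $H^0(Z,\cO_Z)$ is finitely generated.
\end{theorem}

\begin{theorem}
\label{theorem:torus}
Let $X$ be a smooth rational projective variety of dimension $n$ with a faithful action of a torus $T$ of dimension at least $n-1$. If $(X,L)$ is K-polystable for some ample $L$, then $\Aut^0(X)$ is reductive.
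\end{theorem}

\begin{proof}
Suppose that the unipotent radical of $\Aut^0(X)$ is non-trivial. Choose a $T$-eigenvector in its Lie algebra, and let $\alpha\colon T\to\C^*$ be the corresponding character. This vector generates a radical $U$-action normalised by $T$.

Let $Y$ be the total space of $L^{-1}$, and let $\widehat{T}=T\times\C^*$, where the second factor scales the fibres. We regard $\alpha$ as a character of $\widehat{T}$. This torus acts faithfully on $Y$, so it has an orbit $\widehat{T}y$ of codimension at most one. The smooth variety $Z=G\times^UY$ is the total space of $(L^\circ)^{-1}$, which gives
$$
H^0(Z,\cO_Z)=\cR(X,L).
$$
Let $\tau\in\widehat{T}$ act on $G$ as conjugation by $\mathrm{diag}(\alpha(\tau),1)$. On $U$, this agrees with conjugation by $\tau$ in $\Aut(Y)$. Hence the formula $\tau\cdot[g,y]=[\tau(g),\tau y]$ extends the $G$-action on $Z$ to an action of the connected reductive group $G\rtimes\widehat{T}$.

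Let $B^-\subset G$ be the group of lower triangular matrices. The multiplication $B^-\times U\to G$ is an open embedding, so $B^-\times Y$ is an open subset of $Z$. In particular, $Z$ is rational. Moreover, $B^-\times\widehat{T}y$ is an orbit of the Borel subgroup $B^-\rtimes\widehat{T}$, and it has codimension at most one. Thus $\cR(X,L)$ is finitely generated by Theorem~\ref{theorem:Knop}, and $(X,L)$ is not K-polystable by Proposition~\ref{proposition:main}.
\end{proof}

Theorem~\ref{theorem:torus} proves the Main Theorem for the 20 families in the first two rows of Table~\ref{table:Fanos}. The required tori are recorded in \cite{Suess} and in the table of \cite{CPS}, and they are also easy to see. The threefolds in the first row are toric. The threefold \textnumero 2.31 is the blow-up of a line on a smooth quadric, and the stabiliser of this line is a parabolic subgroup of $\mathrm{SO}_5(\C)$, so it has rank two. Each of the other seven is the blow-up of a toric threefold along a curve given by a binomial equation in a torus-invariant surface, and such a curve is preserved by a two-dimensional subtorus.

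\section{Finite generation via Fano fibrations}
\label{section:fibrations}

We use the following standard consequence of \cite[Corollaries~1.1.9 and~1.3.2]{BCHM}.

\begin{theorem}
\label{theorem:BCHM}
Let $\cZ$ be a smooth variety that is projective over an affine variety, with $-K_{\cZ}$ relatively nef and big. Then, for any divisors $D_1,\ldots,D_r$ on $\cZ$, the algebra
$$
\bigoplus_{m_1,\ldots,m_r\geqslant0}H^0(\cZ,m_1D_1+\cdots+m_rD_r)
$$
is finitely generated.
\end{theorem}

\begin{lemma}
\label{lemma:fibration}
Let $X$ be a smooth Fano variety with a radical $U$-action. Suppose that $X$ is $U$-equivariantly isomorphic to one of the following:
\begin{enumerate}
\item the fibre over $[e]$ of a smooth projective $G$-equivariant morphism $\cZ\to\PP^1$, where $-K_{\cZ}$ is nef and big;
\item the fibre over $e$ of a smooth projective $G$-equivariant morphism $\cZ\to\A^2$, all of whose fibres are Fano.
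\end{enumerate}
Then $X$ has no K-polystable polarisation.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:main}, it is enough to show that $\cR(X,L)$ is finitely generated for every $L$.

In case (1), let $P$ be a fibre. Then $X^\circ=\cZ\times_{\PP^1}(\A^2\setminus\{0\})$ is the complement of the zero section in the line bundle $\cO_{\cZ}(-P)$. Since $\cZ$ is smooth, $L^\circ$ is the pull-back of $\cO_{\cZ}(D)$ for some divisor $D$, and
$$
\cR(X,L)\simeq\bigoplus_{k\geqslant0,\ m\in\mathbb{Z}}H^0(\cZ,kD+mP).
$$
This is a quotient of the algebra in Theorem~\ref{theorem:BCHM} for the divisors $D$, $P$, $-P$.

In case (2), $X^\circ$ is an open subset of $\cZ$ whose complement has codimension two. So $L^\circ$ extends to a line bundle $\cO_{\cZ}(D)$, we have $\cR(X,L)\simeq\bigoplus_{k\geqslant0}H^0(\cZ,kD)$, and Theorem~\ref{theorem:BCHM} applies again.
\end{proof}

The fibrations over $\A^2$ will come from an elementary observation.

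\begin{lemma}
\label{lemma:vector}
Let $M$ be a finite-dimensional $G$-module, and let $q\in M^U$. Then there is a $G$-equivariant morphism $\A^2\to M$, $v\mapsto q_v$, such that $q_e=q$, and $q_0$ is the component of $q$ in $M^G$.
\end{lemma}

\begin{proof}
The morphism $\A^2\setminus\{0\}\to M$ given by $ge\mapsto gq$ extends over the origin, because $M$ is affine. The vector $q_0$ is $G$-invariant, and the equivariant projection $M\to M^G$ is constant on the image of $\A^2$.
\end{proof}

In the rest of the paper, $X$ is a member of one of the five remaining families, and $\Aut(X)$ is not reductive. Recall that if $X$ is the blow-up of a smooth threefold $Y$ along a smooth curve, then $\Aut^0(X)$ is the identity component of the stabiliser of this curve in $\Aut^0(Y)$; see \cite[\S2]{CPS}. In four of the five families, this makes $\Aut^0(X)$ a subgroup of $\PGL_2(\C)$. Its unipotent radical is then conjugate to the image of $U$, so after a change of coordinates $U$ acts radically on $X$. We write $S_d$ for the irreducible $G$-module of forms of degree $d$ on $\A^2$.

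\subsection{Families \textnumero 2.26 and \textnumero 3.16}
\label{subsection:2-26}

Here $X$ is the blow-up of a threefold $Y$ along a curve $\ell$. We describe them, together with a divisor $H$ on $Y$ and two integers $d$ and $m$.
\begin{itemize}
\item In Family \textnumero 2.26, we have $Y=V_5\subset\PP^6$, the curve $\ell$ is a line, $H$ is a hyperplane section, and $(d,m)=(6,2)$. Note that $-K_Y\sim2H$.
\item In Family \textnumero 3.16, the threefold $Y$ is the blow-up of $\PP^3$ along a twisted cubic, $\ell$ is the fibre over a point of the cubic, $H$ is the pull-back of a plane, and $(d,m)=(3,1)$. If $F$ is the exceptional divisor, then $-K_Y\sim2H+(2H-F)$, and $|2H-F|$ is base point free.
\end{itemize}
In both cases, $\Aut^0(Y)=\PGL_2(\C)$ and $H^0(Y,H)\simeq S_d$; for $V_5$, see \cite{MU} and \cite[\S5]{KPS}. The divisor $A=-K_Y-H$ is nef and big. The sections of $H$ that vanish on $\ell$ form a subspace $N\subset S_d$ of codimension $m$, and they cut out $\ell$ as a scheme.

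As explained above, we may assume that $U$ preserves $\ell$ and acts radically on $X$. A generator of $\operatorname{Lie}(U)$ acts on $S_d$ with a single Jordan block, so there is only one $U$-invariant subspace of each dimension. Thus $N=y^mS_{d-m}$, where $y$ is a linear form vanishing at $e$. It follows that $N$ and $\ell$ are $B$-invariant. Hence
$$
\Sigma=G\cdot\big(\ell\times[e]\big)\subset Y\times\PP^1
$$
is a closed surface that is smooth over $\PP^1$, with fibre $\ell$ over $[e]$. Let $\cZ$ be the blow-up of $Y\times\PP^1$ along $\Sigma$. Then $\cZ\to\PP^1$ is smooth and $G$-equivariant, and its fibre over $[e]$ is $X$. Denoting the exceptional divisor by $E$ and a fibre by $P$, and omitting pull-backs, we have
$$
-K_{\cZ}\sim A+(H+2P-E).
$$
The linear forms vanishing at the points of $\PP^1$ form the line bundle $\cO_{\PP^1}(-1)$. So the subspaces $gN$ form a subbundle of $S_d\otimes\cO_{\PP^1}$ isomorphic to $S_{d-m}\otimes\cO_{\PP^1}(-m)$. Its pull-back to $Y\times\PP^1$ surjects onto $\mathcal{I}_\Sigma(H)$, and therefore $|H+mP-E|$ is base point free. Since $m\leqslant2$, both $A$ and $H+2P-E$ are nef. The divisor $E$ does not dominate $Y$, so
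$$
(-K_{\cZ})^4\geqslant A^3\cdot(H+2P-E)=2A^3\cdot P>0.
$$
Thus $-K_{\cZ}$ is nef and big, and $X$ has no K-polystable polarisation by Lemma~\ref{lemma:fibration}(1).

\subsection{Family \textnumero 2.28}
\label{subsection:2-28}

Here $X$ is the blow-up of $\PP^3$ along a smooth plane cubic
$$
C=\{x_0=f(x_1,x_2,x_3)=0\}.
$$
We choose coordinates such that $f(1,0,0)\ne0$. The group $\Aut^0(X)$ preserves the affine space $\{x_0\ne0\}$ and contains its translations, which form a normal unipotent subgroup. So the $U$-action given by $x_1\mapsto x_1+ax_0$ is radical.

Write points of $\PP^5$ as $[y_1:y_2:y_3]$ with $y_i\in\A^2$, let $G$ act on each $y_i$, and set
$$
\mathcal{P}=\Big\{\big([y_1:y_2:y_3],[v]\big)\ \Big|\ \det(v,y_2)=\det(v,y_3)=0\Big\}\subset\PP^5\times\PP^1.
$$
This is a $G$-equivariant $\PP^3$-bundle over $\PP^1$. The formulas $y_1=(x_1,x_0)$, $y_2=(x_2,0)$, $y_3=(x_3,0)$ identify its fibre over $[e]$ with our $\PP^3$, compatibly with the $U$-actions. Let $H$ be the pull-back of a hyperplane in $\PP^5$. Adjunction gives $-K_{\mathcal{P}}\sim4H$. The projection $\mathcal{P}\to\PP^5$ is a closed embedding over the complement of the line $\Lambda=\{y_2=y_3=0\}$, so $H$ is nef and big.

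Consider the $G$-invariant surface
$$
\Big\{[x_1v:x_2v:x_3v]\ \Big|\ f(x_1,x_2,x_3)=0,\ [v]\in\PP^1\Big\}\subset\PP^5,
$$
which is the Segre image of $C\times\PP^1$. As a scheme, it is cut out by the quadrics $\det(y_i,y_j)$ and the cubics $f(\phi(y_1),\phi(y_2),\phi(y_3))$ with $\phi\in S_1$. It lies in the image of $\mathcal{P}$, and it is disjoint from $\Lambda$ because $f(1,0,0)\ne0$. Hence its scheme-theoretic preimage $\Sigma\subset\mathcal{P}$ is isomorphic to $C\times\PP^1$, and the fibre of $\Sigma$ over $[e]$ is $C$.

Let $\cZ$ be the blow-up of $\mathcal{P}$ along $\Sigma$, with exceptional divisor $E$. Then $\cZ\to\PP^1$ is smooth and $G$-equivariant, its fibre over $[e]$ is $X$, and $|3H-E|$ is base point free. So $-K_{\cZ}\sim H+(3H-E)$ is nef and big, and $X$ has no K-polystable polarisation by Lemma~\ref{lemma:fibration}(1).

\subsection{Family \textnumero 2.21}
\label{subsection:2-21}

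Let $C\subset\PP^4$ be the rational normal quartic with the parametrisation $x_i=x^{4-i}y^i$, where $0\leqslant i\leqslant4$. Then $X$ is the blow-up along $C$ of a smooth quadric $\{q=0\}$ containing $C$. The stabiliser of $C$ in $\Aut(\PP^4)$ is $\PGL_2(\C)$, so we may assume that $U$ preserves the quadric and acts radically on $X$. As $U$ has no non-trivial characters, it fixes $q$.

The quadratic forms vanishing on $C$ form the $G$-module $M\simeq S_0\oplus S_4$. The $U$-invariants of the two summands are spanned by
$$
x_0x_4-4x_1x_3+3x_2^2\qquad\text{and}\qquad x_2x_4-x_3^2,
$$
respectively. Let $q_v$ be the forms given by Lemma~\ref{lemma:vector}. The second form above is degenerate and $q$ is not, so $q_0$ is a non-zero multiple of the first. Hence $q_v$ is non-degenerate for every $v\in\A^2$, including $v=0$.

Let $\cZ$ be the blow-up of $\{q_v=0\}\subset\PP^4\times\A^2$ along $C\times\A^2$. Then $\cZ\to\A^2$ is smooth and $G$-equivariant, and its fibre over $e$ is $X$. All its fibres are Fano, because $C$ is cut out by quadrics and the anticanonical bundle of a quadric threefold is $\cO(3)$. So $X$ has no K-polystable polarisation by Lemma~\ref{lemma:fibration}(2).

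\subsection{Family \textnumero 3.13}
\label{subsection:3-13}

Let $V=\C^3$, and let $W\subset\PP(V)\times\PP(V^*)$ be the incidence divisor. Then $X$ is the blow-up of $W$ along a curve $C$ that each projection maps isomorphically onto a conic. Let $\Gamma\subset\PP(V)$ be the first conic. Its stabiliser in $\Aut^0(W)=\PGL(V)$ is $\PGL_2(\C)$. So we may assume that $V\simeq S_2$, and that $U$ preserves $C$ and acts radically on $X$.

An isomorphism between two smooth conics extends uniquely to their planes. Hence there is a non-degenerate bilinear form $q$ on $V$, unique up to scaling, such that $C$ is the curve
$$
C_q=\big\{\big([p],[q(p,\cdot)]\big)\ \big|\ [p]\in\Gamma\big\}.
$$
By uniqueness, $U$ fixes $q$. The inclusion $C\subset W$ means that $q$ lies in the $G$-module $M$ of bilinear forms with $q(p,p)=0$ for all $[p]\in\Gamma$. This module is the direct sum of $\Lambda^2V^*\simeq S_2$ and the line spanned by the invariant symmetric form that defines $\Gamma$. Skew forms on $V$ are degenerate, so the symmetric part of $q$ is not zero. Thus all the forms $q_v$ given by Lemma~\ref{lemma:vector} are again non-degenerate.

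Let $\cZ$ be the blow-up of $W\times\A^2$ along the family of curves $C_{q_v}$. Then $\cZ\to\A^2$ is smooth and $G$-equivariant, and its fibre over $e$ is $X$. Each $C_{q_v}$ is the scheme-theoretic intersection of $W$ with the graph of an isomorphism $\PP(V)\to\PP(V^*)$, so it is cut out by divisors of degree $(1,1)$. Since $-K_W$ has degree $(2,2)$, all fibres are Fano. So $X$ has no K-polystable polarisation by Lemma~\ref{lemma:fibration}(2).

\medskip

This exhausts Table~\ref{table:Fanos} and completes the proof of the Main Theorem.

\end{document}
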